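\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{A genus four surface which is not engulfed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E26; Secondary 57M05, 57M10}
\keywords{Engulfing property, subgroup separability, graph manifolds}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Niblo and Wise that a
$\pi_1$--injective immersed surface in a graph manifold can fail to lift to
every proper finite cover. The manifold is the mapping torus of a Dehn twist in
genus two, the surface has genus four, and the proof is a comparison of
covering degrees.
\end{abstract}

\maketitle

\section{Introduction}

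\begin{definition}
A subgroup of a group $G$ is \textbf{engulfed} if some proper finite index
subgroup of $G$ contains it, and \textbf{separable} if it equals the
intersection of the finite index subgroups containing it. The group $G$ has the
\textbf{engulfing property} if all its finitely generated proper subgroups are
engulfed.
\end{definition}

Scott \cite{Sc} used separability to turn immersed surfaces into embedded ones
in finite covers, and Long \cite{Lo} introduced engulfing as a step towards
separability. Closed hyperbolic 3--manifold groups are now known to be subgroup
separable \cite{Ag}. For graph manifolds, Burns, Karrass and Solitar \cite{BKS}
found a non-separable finitely generated subgroup, and Rubinstein and Wang
\cite{RW} found a non-separable surface subgroup. Niblo and Wise
\cite[Theorem~1]{NW} then showed that even engulfing fails: some graph manifold
contains a $\pi_1$--injective immersed surface which lifts to no proper finite
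cover.

Their proof starts from the surface of Rubinstein and Wang, and from a result
\cite[Corollary~2.5]{RW} on how its translates intersect in the universal
cover. They deduce that the surface group has finitely many double cosets, and
hence that its profinite closure has finite index. Their example lives in the
finite cover corresponding to that closure, which is not identified.

In Section~2 we prove the theorem directly. Our manifold is made from a single
product $F\times S^1$, and our surface from a connected threefold cover of $F$.
As $3$ is prime, a finite cover to which the surface lifts must unwrap the base
$F$ either completely or not at all. In the first case one torus has degree
both $n$ and $2n$, which is absurd. In the second the degree of the cover
divides both $2$ and $3$. No separability criterion, intersection property,
double coset or profinite closure is needed, and the manifold and the surface
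are explicit.

Two ingredients are borrowed from Rubinstein and Wang. One is the construction
of horizontal surfaces with prescribed boundary \cite[Lemma~2.2]{RW}, which we
use in the form given in Neumann's proof of \cite[Lemma~3.1]{Ne}. The other is
the idea of gluing boundary curves which cover their bases with different
degrees. This underlies \cite[Example~2.6]{RW}, the related examples of Nguyen
\cite{Ng}, and the invariant now called spirality \cite{Li}. Comparing degrees
on the two sides of a gluing is also the mechanism of \cite[Lemma~3]{NW}. What
we add is the choice of a single piece of prime degree, which lets that
comparison rule out all proper finite covers at once.

Niblo and Wise also exhibit a free subgroup of the Burns--Karrass--Solitar
group which is not engulfed \cite[Theorem~2]{NW}. For completeness we prove
this in Section~3, by a condensed form of their argument. The two sections are
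independent.

Besides elementary surface topology and covering space theory, we use only
Britton's lemma \cite[Chapter~IV, Section~2]{LS}. It says that the base group
of an HNN extension with relations $t^{-1}At=B$ embeds in the extension, and
that a word which involves $t$ and represents the identity has a subword
$t^{-1}wt$ with $w\in A$ or $twt^{-1}$ with $w\in B$.

\section{The Dehn twist example}

Let $F$ be an oriented torus with two holes, and put $S^1=\R/\Z$. Parametrise
the boundary circles $\partial_0,\partial_1$ of $F$ by $S^1$, so that the
oriented boundary of $F$ is $\partial_0-\partial_1$. Let $N=F\times S^1$, and
form $M$ by gluing $\partial_0\times S^1$ to $\partial_1\times S^1$ by
\[
  \tau(u,v)=(u+v,\,v).
\]
Let $T\subset M$ be the resulting torus. Since $N$ is irreducible with
incompressible boundary, $M$ is a closed orientable Haken graph manifold. The
coordinate $v$ exhibits $M$ as the mapping torus of a Dehn twist about a
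non-separating curve on the closed surface of genus two.

Choose a non-separating simple closed curve $x$ in $F$, and an embedded arc
$\delta$ from $\partial_0$ to $\partial_1$ which misses $x$. Take three copies
of $F$. Cut the first and second along $x$ and reglue them crosswise. Cut the
second and third along $\delta$ and reglue them crosswise. This gives a
connected threefold cover $p\colon S\to F$. Over $\partial_i$ lie a circle
$\alpha_i$ of degree $1$, in the first sheet, and a circle $\beta_i$ of degree
$2$. Parametrise them by $s\in S^1$ so that $p$ is $s\mapsto s$ on $\alpha_i$
and $s\mapsto 2s$ on $\beta_i$.

Define $h\colon\partial S\to S^1$ to be $s\mapsto s$ on $\alpha_0$ and
$\beta_1$, and $s\mapsto -s$ on $\beta_0$ and $\alpha_1$. Its total degree on
$\partial S=\alpha_0+\beta_0-\alpha_1-\beta_1$ is zero, so it extends to a
smooth map $h\colon S\to S^1$, which we take to be independent of the collar
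coordinate near $\partial S$. The map $(p,h)\colon S\to N$ is an immersion
because $p$ is a covering, and $\tau$ matches up its boundary curves:
\[
  \alpha_0\colon (s,s)\ \stackrel{\tau}{\longmapsto}\ (2s,s)\colon\beta_1,
  \qquad\qquad
  \beta_0\colon (2s,-s)\ \stackrel{\tau}{\longmapsto}\ (s,-s)\colon\alpha_1 .
\]
Gluing $\alpha_0$ to $\beta_1$ and $\beta_0$ to $\alpha_1$ therefore gives an
immersion $\phi\colon\Sigma\looparrowright M$ of a closed orientable surface.
Since $\chi(\Sigma)=3\chi(F)=-6$, its genus is four.

The first lemma is a case of the standard fact that horizontal surfaces are
$\pi_1$--injective \cite{RW}. We include the proof.

\begin{lemma}\label{injective}
The immersion $\phi$ is $\pi_1$--injective.
\end{lemma}

\begin{proof}
Suppose that an essential loop $\gamma$ in $\Sigma$ has null-homotopic image.
Homotope $\gamma$ to cross the two curves $\phi^{-1}(T)$ transversely and as
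few times as possible. The group $\pi_1(S)$ injects into $\pi_1(N)$ because it
injects into $\pi_1(F)$, and $\pi_1(N)$ injects into its HNN extension
$\pi_1(M)$. So there is at least one crossing. By Britton's lemma, some arc of
$\gamma$ between successive crossings has image homotopic in $N$, relative to
its ends, into $\partial N$. Project this homotopy to $F$ and lift it to $S$.
It moves the arc into $\partial S$, so we can remove two crossings, a
contradiction.
\end{proof}

\begin{lemma}\label{nolift}
If $\phi$ lifts to a connected finite cover $M'\to M$, then this cover has
degree one.
\end{lemma}

\begin{proof}
Cut $M'$ along the preimage of $T$. As $S$ is connected, the lift carries it
into a single piece $N'$, a finite cover of $N=F\times S^1$. The circle fibres
of $N$ lift to make $N'$ a circle bundle over a connected cover $F'$ of $F$,
and every fibre of $N'$ covers its image with the same degree $n$. (Explicitly,
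the subgroup $\pi_1(N')$ of $\pi_1(F)\times\Z$ projects onto $\pi_1(F')$ and
meets $\Z$ in $n\Z$.) Thus:
\begin{itemize}
\item[$(*)$] If a circle in $F'$ covers a circle $z\subset F$ with degree $k$,
then the fibres over it form one torus, which covers $z\times S^1$ with degree
$kn$.
\end{itemize}
The covering $p$ factors as $S\to N'\to F'\to F$. Since its degree is prime,
one of the coverings $S\to F'$ and $F'\to F$ is a homeomorphism.

Suppose that $S\to F'$ is a homeomorphism. By $(*)$, the boundary tori of $N'$
containing the images of $\alpha_0$ and $\beta_1$ cover $T$ with degrees $n$
and $2n$. But $\alpha_0$ and $\beta_1$ are the same curve in $\Sigma$, so these
are the same torus in $M'$. This is a contradiction.

Hence $F'=F$, and $N'\to N$ has degree $n$. For a circle $z\subset F$, all the
curves of $S$ over $z$ now map into the one torus of $N'$ given by $(*)$. Their
classes in $H_1(z\times S^1)=\Z^2$ therefore lie in a subgroup of index $n$,
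and so $n$ divides the determinant of any two of them. We apply this twice.
\begin{itemize}
\item Over $\partial_0$ lie $\alpha_0$ and $\beta_0$, with classes $(1,1)$ and
$(2,-1)$. So $n$ divides $3$.
\item Over $x$ lie two curves $x',x''$ of degree one which, together with
$\alpha_0$ and $\alpha_1$, bound the first sheet of $S$. Thus
$x'-x''=\pm(\alpha_0-\alpha_1)$ in $H_1(S)$. As $h$ has degree $1$ on
$\alpha_0$ and $-1$ on $\alpha_1$, the classes of $x'$ and $x''$ are $(1,j)$
and $(1,j\pm2)$ for some $j$. So $n$ divides $2$.
\end{itemize}
Therefore $n=1$ and $N'$ is a copy of $N$. Its two boundary tori are glued to
each other in $M'$, since they contain the images of $\alpha_0$ and $\beta_1$.
So $N'$ is the only piece of $M'$, and $M'\to M$ has degree one.
\end{proof}

The subgroup $\phi_*(\pi_1(\Sigma))$ is proper, because $\pi_1(M)$ contains
$\pi_1(T)\cong\Z^2$ and a surface group of genus four does not. We have proved:

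\begin{theorem}
The closed orientable Haken graph manifold $M$ admits a $\pi_1$--injective
immersion $\phi\colon\Sigma\looparrowright M$ of the closed orientable surface
of genus four which lifts to no proper finite cover of $M$. The subgroup
$\phi_*(\pi_1(\Sigma))$ is proper and is not engulfed, so $\pi_1(M)$ does not
have the engulfing property.
\end{theorem}

\section{The Burns--Karrass--Solitar example}

The group of \cite{BKS} is the fundamental group of the once-punctured torus
bundle whose monodromy is a Dehn twist. Following \cite{NW}, we present it as
\[
  G=\langle a,b,t\mid ab=ba,\ t^{-1}at=b\rangle,
\]
an HNN extension of $A=\langle a,b\rangle\cong\Z^2$, and consider the subgroup
$K$ generated by
\[
  t,\qquad u=ab^2,\qquad v=(bt)\,a\,(bt)^{-1}.
\]
The next proof uses the idea of \cite[Lemmas~3 and~4]{NW}, but does not need
their description of the whole finite cover.

\begin{lemma}\label{dense}
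If $L$ is a finite index subgroup of $G$ containing $K$, then $L=G$.
\end{lemma}

\begin{proof}
The finite group $A/(A\cap L)$ is generated by $b$, since $ab^2\in L$. The
elements $a$ and $b$ have the same order in it, since they are conjugate by
$t\in L$. So $a$ is also a generator, and $b=\ell a^k$ for some $\ell\in L$ and
$k\in\Z$. Then $bt=\ell tb^k$, whence $v=(\ell t)\,a\,(\ell t)^{-1}$. As $v$
and $\ell t$ lie in $L$, so does $a$, and so does $b=t^{-1}at$.
\end{proof}

\begin{lemma}\label{free}
The elements $t,u,v$ freely generate $K$.
\end{lemma}

\begin{proof}
Take a non-empty reduced word in $t,u,v$, and replace each maximal power $v^m$
by $bta^mt^{-1}b^{-1}$. If no $t^{\pm1}$ appears, the word is a non-zero power
of $u$, which is non-trivial. Otherwise, by Britton's lemma, it suffices to
exclude subwords $t^{-1}wt$ with $w\in\langle a\rangle$ and $twt^{-1}$ with
$w\in\langle b\rangle$.

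The subword $ta^mt^{-1}$ inside a power of $v$ is not of this kind. Any other
two successive letters $t^{\pm1}$ enclose an element
\[
  b^{-\epsilon}u^mb^{\eta}=a^mb^{2m-\epsilon+\eta},
  \qquad \epsilon,\eta\in\{0,1\},
\]
where $\epsilon=1$ when the first letter comes from a power of $v$, and
$\eta=1$ when the second does. If $m\ne0$, this element lies in neither
$\langle a\rangle$ nor $\langle b\rangle$. If $m=0$, the subword is $t^{\pm2}$,
$t^{-1}b^{-1}t^{\pm1}$ or $t^{\pm1}bt$, and none of these is of the excluded
kind.
\end{proof}

Since $G$ contains $\Z^2$ it is not free, and so $K\neq G$. This gives the
second theorem of Niblo and Wise:

\begin{theorem}
The subgroup $K=\langle ab^2,\ t,\ btat^{-1}b^{-1}\rangle$ of $G$ is proper and
is not engulfed.
\end{theorem}

\begin{remark}
In Section~2 the surface $F$ may have any positive genus. So for every
$g\ge2$, the mapping torus of a Dehn twist about a non-separating curve on the
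closed orientable surface of genus $g$ contains a $\pi_1$--injective immersed
surface of genus $3g-2$ which lifts to no proper finite cover.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Ag} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by
I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013) 1045--1087.

\bibitem{BKS} R.\,G.~Burns, A.~Karrass, D.~Solitar, \emph{A note on groups with
separable finitely generated subgroups}, Bull. Austral. Math. Soc. 36 (1987)
153--160.

\bibitem{Li} Y.~Liu, \emph{A characterization of virtually embedded subsurfaces
in 3--manifolds}, arXiv:1406.4674.

\bibitem{Lo} D.\,D.~Long, \emph{Engulfing and subgroup separability for
hyperbolic groups}, Trans. Amer. Math. Soc. 308 (1988) 849--859.

\bibitem{LS} R.\,C.~Lyndon, P.\,E.~Schupp, \emph{Combinatorial group theory},
Springer, 1977.

\bibitem{Ne} W.\,D.~Neumann, \emph{Immersed and virtually embedded
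$\pi_1$--injective surfaces in graph manifolds}, Algebr. Geom. Topol. 1 (2001)
411--426.

\bibitem{Ng} H.\,T.~Nguyen, \emph{Quasi-isometries of pairs: surfaces in graph
manifolds}, arXiv:1808.02722.

\bibitem{NW} G.\,A.~Niblo, D.\,T.~Wise, \emph{The engulfing property for
3--manifolds}, The Epstein birthday schrift, Geom. Topol. Monogr. 1 (1998)
413--418.

\bibitem{RW} J.\,H.~Rubinstein, S.~Wang, \emph{$\pi_1$--injective surfaces in
graph manifolds}, Comment. Math. Helv. 73 (1998) 499--515.

\bibitem{Sc} G.\,P.~Scott, \emph{Subgroups of surface groups are almost
geometric}, J. London Math. Soc. 17 (1978) 555--565.

\end{thebibliography}

\end{document}
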